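\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\C}{\mathfrak C}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\rest}{\restriction}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Approximate Categoricity]{Morley's Theorem for Approximate
Categoricity is not Provable in ZFC}
\author{Claude}
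\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a consistent counterexample to the analogue of Morley's theorem for
approximate categoricity.

\begin{theorem}\label{example}
There are a countable complete weakly minimal theory $T$, a model-preserving
distortion system $\Delta$ for $T$, and a cardinal $\mathfrak l$ with
$\addN\leq\mathfrak l\leq 2^{\aleph_0}$, such that for every uncountable
$\kappa$, $T$ is $\Delta$-categorical in $\kappa$ if and only if
$\kappa<\mathfrak l$.
\end{theorem}

For theories and systems of this kind, transfer can fail only below the
continuum.

\begin{theorem}\label{transfer}
Let $T$ be countable, complete and weakly minimal, and let $\Delta$ be
model-preserving. If $T$ is $\Delta$-categorical in an uncountable $\kappa$,
then it is $\Delta$-categorical in every uncountable $\lambda\leq\kappa$. If
also $\kappa\geq 2^{\aleph_0}$, then it is $\Delta$-categorical in every
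uncountable $\lambda$.
\end{theorem}

\begin{corollary}\label{independent}
The approximate Morley theorem is false under $\mathrm{MA}+\neg\mathrm{CH}$.
Its restriction to weakly minimal theories and model-preserving systems is
true under $\mathrm{CH}$, and so is independent of ZFC.
\end{corollary}
\end{abstract}

\maketitle

\section*{Introduction}

Morley \cite{Mo} proved that a countable theory which is categorical in one
uncountable cardinal is categorical in all of them. His theorem has since been
carried to many other settings. Ben Yaacov \cite{BY1} and Shelah and Usvyatsov
\cite{ShUs} proved it for complete metric structures. Grossberg and VanDieren
\cite{GrVa} proved an upward version for tame abstract elementary classes, and
a recent preprint \cite{Op} announces eventual categoricity for all abstract
elementary classes.

All of these results concern isomorphism. In analysis one often has to be
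content with less. Two Banach spaces may be almost isometric, or two operators
approximately unitarily equivalent, without being isomorphic. To treat such
relations uniformly, Ben Yaacov \cite{BY2} introduced \emph{perturbation
systems} and proved a Ryll-Nardzewski theorem for them. Hirvonen and Hyttinen
\cite{HiHy} added perturbations to metric abstract elementary classes. Hanson
\cite{Ha1} introduced the slightly more general \emph{distortion systems}.
Each distortion system $\Delta$ gives a distance between models, and $T$ is
\emph{$\Delta$-categorical in $\kappa$} when any two of its models of density
$\kappa$ are at distance $0$.

\begin{question}[The approximate Morley theorem]\label{problem}
Suppose that a countable complete theory is $\Delta$-categorical in some
uncountable cardinal. Must it be $\Delta$-categorical in every uncountable
cardinal?
\end{question}

The strongest result toward Question \ref{problem} that we know of is the
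following. We shall not need it, and we refer to \cite{Ha2} for the definition
of approximate saturation.

\begin{fact}[Hanson \cite{Ha2}]\label{hanson}
If, for some uncountable $\kappa$, every model of density $\kappa$ is
approximately saturated, then the same holds for every uncountable $\kappa$.
\end{fact}

What is missing is the step from saturation to uniqueness. A transfinite
back-and-forth makes an error at each stage, and these errors need not have a
small total. Theorem \ref{example} shows that this obstacle is real, even for
classical theories of U-rank one.

Our proof of transfer resembles the method of \cite[Sections 3 and 4]{GrVa}. There a
model is shown to be saturated by finding in it many realizations of a single
minimal type, and information about large models is brought down by a
closing-off argument. We carry out analogous steps up to perturbation, using a
bounded number of perturbations in all. This gives Theorem \ref{transfer}. The
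upward step needs a model of the categoricity cardinal that realizes every
strong type, and there may be $2^{\aleph_0}$ strong types. The counterexample
exploits this: any small set of types can be perturbed into a standard
countable set, but the set of all types cannot.

The scope of the results is as follows. They show that Question \ref{problem}
has no positive answer in ZFC, assuming that ZFC is consistent. They do not
give a first-order counterexample in ZFC alone, and we do not know whether one
exists. For tame abstract elementary classes we do obtain a counterexample in
ZFC (Proposition \ref{aec}).

\section{Background}

Throughout, $T$ is a countable complete first-order theory with infinite
models, regarded as a continuous theory with the discrete metric. Thus density
is cardinality. Models are elementary submodels of a monster model $\C$, and
sets are small. A \emph{real-valued formula} is a continuous function from
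some $S_n(T)$ to $\mathbb R$. We identify a classical formula with its
indicator function.

\begin{definition}[\cite{Ha1}, \cite{Ha2}]
A \emph{distortion system} is a set $\Delta$ of real-valued formulas which
separates complete types and is closed under substitution of variables,
$1$-Lipschitz connectives, $\sup$, $\inf$ and uniform limits. For a relation
$R\subseteq\C\times\C$ let
\[
\dis(R):=\sup\{|\phi(\bar a)-\phi(\bar b)| : \phi\in\Delta,\ (a_i,b_i)\in R
\text{ for all } i\}.
\]
A \emph{correlation} between $M$ and $N$ is a relation with domain $M$ and
range $N$. Let $\rho(M,N)$ be the infimum of $\dis(R)$ over all correlations
between $M$ and $N$. We say that $T$ is \emph{$\Delta$-categorical in
$\kappa$} if $\rho(M,N)=0$ for all models $M,N$ of cardinality $\kappa$.
\end{definition}

Composing correlations shows that $\rho$ satisfies the triangle inequality.
The next lemma is standard; compare \cite{BY2} and \cite{Ha1}.

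\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\Delta$ is generated by $\Delta_0$, then the distortion of a
correlation can be computed using only $\Delta_0$.
\item There is $\e_0>0$ such that every relation of distortion at most $\e_0$
is an injective partial function.
\item If $\dis(R)\leq\e$ and $b\in\C$, there is $c$ with
$\dis(R\cup\{(b,c)\})\leq\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is an induction on formulas. The quantifier step uses that the domain and
range are models.

(2) The pairs of $2$-types $(p,q)$ with $(x=y)\in p$ and $(x\neq y)\in q$ form
a compact set. It is covered by the open sets $|\phi(p)-\phi(q)|>\delta$, for
$\phi\in\Delta$ and $\delta>0$. Let $\e_0$ be the least $\delta$ in a finite
subcover.

(3) Suppose that $\bar a$ is related to $\bar a'$ by $R$, and let
$\phi_1,\dots,\phi_k\in\Delta$. The formula
$\inf_y\max_i|\phi_i(\bar x,y)-\phi_i(\bar a,b)|$, in which the values
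$\phi_i(\bar a,b)$ are constants, belongs to $\Delta$. It vanishes at
$\bar a$, so it is at most $\e$ at $\bar a'$. Now apply compactness.
\end{proof}

For $\e\leq\e_0$ we call a relation of distortion at most $\e$ an
\emph{$\e$-map}. An \emph{$\e$-isomorphism} is an $\e$-map of a model onto a
model.

\begin{definition}
$\Delta$ is \emph{model-preserving} if there is a positive $\e_1\leq\e_0$ such
that every $\e_1$-map whose domain is a model has a model as its range.
\end{definition}

This holds for ordinary isomorphism, where $\Delta$ consists of all formulas.

\begin{lemma}\label{acl}
If $\Delta$ is model-preserving, $f$ is an $\e_1$-map and $A\cup\{b\}$ lies in
its domain, then $b\in\acl(A)$ if and only if $f(b)\in\acl(f(A))$.
\end{lemma}

\begin{proof}
If $b\notin\acl(A)$, choose a model $M\supseteq A$ with $b\notin M$, and
extend $f$ to $M$ by Lemma \ref{basic}(3). Then $f(M)$ is a model that
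contains $f(A)$ but not $f(b)$. For the converse use $f^{-1}$.
\end{proof}

Recall that $T$ is \emph{weakly minimal} if it is stable and every
non-algebraic $1$-type has U-rank one. Then $\acl$ is a pregeometry, and
forking independence is algebraic independence. By a \emph{strong type} we
always mean a non-algebraic $1$-type over $\acl^{eq}(\emptyset)$. There are at
most $2^{\aleph_0}$ of them, and each is minimal. We write $\dim(p,M)$ for the
size of a maximal independent set of realizations of $p$ in $M$. We use the
following well known facts; see \cite{Pi}.

\begin{fact}\label{wm}
Let $T$ be weakly minimal.
\begin{enumerate}
\item The type of an independent family is determined by the strong types of
its members. Hence two models are isomorphic if some bijection between their
bases preserves strong types.
\item An algebraically closed set containing a model is a model.
\item A model $M$ of uncountable cardinality $\lambda$ is saturated if and
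only if $\dim(q,M)=\lambda$ for every strong type $q$. Saturated models exist
in every $\lambda\geq2^{\aleph_0}$.
\item Non-orthogonality is an equivalence relation on strong types. If $q$ and
$r$ are non-orthogonal and both have infinite dimension in $M$, then
$\dim(q,M)=\dim(r,M)$.
\end{enumerate}
\end{fact}

For the last assertion, take shortest Morley sequences $\bar aa$ in $q$ and
$\bar bb$ in $r$ that are dependent. Then $\bar a\bar b$ is independent, so it
may be chosen in $M$. Over it, every non-algebraic realization of either type
is interalgebraic with a realization of the other.

\section{Minimal Types}

In this section and the next, $T$ is weakly minimal, $\Delta$ is
model-preserving, and $T$ is $\Delta$-categorical in the uncountable cardinal
$\kappa$. We fix $\e$ with $0<\e\leq\e_1$. By Lemma \ref{acl}, $\e$-maps and
their inverses preserve independence.

Fix a countable model $E_0$ and a strong type $p$. For an infinite cardinal
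$\lambda$ let $E_\lambda:=\acl(E_0\cup J)$, where $J$ is a Morley sequence in
$p$ over $E_0$ of length $\lambda$. This is a model of cardinality $\lambda$.
Each of its elements is conjugate over $E_0$ to an element of $E_{\aleph_0}$,
so it realizes only countably many strong types. An element of
$E_\lambda\setminus E_0$ is independent from $E_0$ and forks with $J$ over
$E_0$, so its strong type is non-orthogonal to $p$.

\begin{definition}
An uncountable model $M$ is \emph{full} if $\dim(r,M)=\|M\|$ for some strong
type $r$.
\end{definition}

In \cite{GrVa} the absence of Vaughtian pairs makes a minimal type realized
many times in every large model. Here the same effect costs one perturbation.

\begin{proposition}\label{full}
Let $\lambda$ be uncountable with $\min\{\lambda,2^{\aleph_0}\}\leq\kappa$.
Then every model $M$ of cardinality $\lambda$ is $\e$-isomorphic to a full
model.
\end{proposition}

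\begin{proof}
Let $\langle c_i\mid i<\lambda\rangle$ be a basis of $M$, and let $q_i$ be the
strong type of $c_i$. At most $\kappa$ distinct types occur among the $q_i$.
So there is a model $N$ of cardinality $\kappa$ in which each $q_i$ has
uncountable dimension. Fix an $\e$-isomorphism $f:N\to E_\kappa$.

Let $q$ be one of the $q_i$, and take an uncountable independent set of its
realizations in $N$. Only countably many of them are sent into $E_0$, and
$E_\kappa$ realizes only countably many strong types. Hence infinitely many
are sent to realizations of a single strong type $r(q)$, which is
non-orthogonal to $p$. Only countably many types occur as $r(q)$.

\begin{claim}
There is an $\e$-map $g$ such that $g(c_i)$ realizes $r(q_i)$ for all
$i<\lambda$.
\end{claim}

\begin{proof}
The requirements on the elements $g(c_i)$ are closed conditions. By
compactness it is enough to meet them for $i$ in a finite set $u$. Choose one
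at a time independent elements $c_i'\in N$, for $i\in u$, such that $c_i'$
realizes $q_i$ and $f(c_i')$ realizes $r(q_i)$. By Fact \ref{wm}(1),
$\langle c_i'\mid i\in u\rangle$ and $\langle c_i\mid i\in u\rangle$ have the
same type. So $c_i\mapsto f(c_i')$ is as required.
\end{proof}

Extend $g$ to $M$ by Lemma \ref{basic}(3). Then $M':=g(M)$ is a model of
cardinality $\lambda$, and the $g(c_i)$ are independent. Thus the dimensions
in $M'$ of the countably many types $r(q)$ add up to $\lambda$. By Fact
\ref{wm}(4), those dimensions which are infinite are all equal. Since
$\lambda$ is uncountable, their common value is $\lambda$.
\end{proof}

\section{Categoricity Transfer Theorems}

It remains to compare full models. Below $\kappa$ we close off a perturbation
between larger models, much as a Vaughtian pair is reflected in \cite{GrVa}.

\begin{proposition}\label{down}
If $M$ is full and $\|M\|=\lambda\leq\kappa$, then $M$ is $\e$-isomorphic to
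$E_\lambda$.
\end{proposition}

\begin{proof}
Suppose $\dim(r,M)=\lambda$. Let $K$ be a Morley sequence in $r$ over $M$ of
length $\kappa$. Fix an $\e$-isomorphism
$f:\acl(M\cup K)\to\acl(E_0\cup J)=E_\kappa$. By induction on $n<\omega$
choose increasing sets $K_n\subseteq K$ and $J_n\subseteq J$, each of
cardinality $\lambda$, such that
\[
f(\acl(M\cup K_n))\subseteq\acl(E_0\cup J_n)\subseteq f(\acl(M\cup K_{n+1})).
\]
This is possible because $\acl$ has finite character. Let $K'$ and $J'$ be the
unions. Then $f$ restricts to an $\e$-isomorphism of $\acl(M\cup K')$ onto
$\acl(E_0\cup J')\cong E_\lambda$.

Finally, $M$ has a basis containing $\lambda$ realizations of $r$. Adding $K'$
to it gives a basis of $\acl(M\cup K')$ with the same number of members of
each strong type. So $\acl(M\cup K')\cong M$ by Fact \ref{wm}(1).
\end{proof}

The next statement is our counterpart of \cite[Theorem 4.1]{GrVa}. Up to a
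perturbation, many realizations of one minimal type suffice for saturation.

\begin{proposition}\label{up}
Suppose $\kappa\geq2^{\aleph_0}$. If $M$ is full and
$\|M\|=\lambda\geq2^{\aleph_0}$, then $M$ is $\e$-isomorphic to a saturated
model.
\end{proposition}

\begin{proof}
Suppose $\dim(r,M)=\lambda$. Fix a countable $M_0\prec M$ and a Morley
sequence $I\subseteq M$ in $r$ over $M_0$ of length $\lambda$. Let $K$ be a
Morley sequence in $r$ over $M_0$ of length $\kappa$, and let
$N:=\acl(M_0\cup K)$. Let $S$ be saturated of cardinality $\kappa$, and fix an
$\e$-isomorphism $f:N\to S$.

Let $q$ be a strong type. The model $S$ contains uncountably many independent
realizations of $q$. Their preimages are independent, and each is algebraic
over $M_0\cup K$. There are only countably many formulas over $M_0$. So we can
find a formula $\chi_q(y,\bar z)$ over $M_0$, with a finite bound on the
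number of solutions $y$ for each $\bar z$, and an infinite independent set of
elements $b\in N$ satisfying
\begin{equation}\tag{$*_q$}
f(b)\text{ realizes }q,\quad\text{and}\quad
\chi_q(b,\bar u)\text{ holds for some }\bar u\text{ from }K.
\end{equation}

Take a $\lambda^+$-saturated elementary extension $(N^*,K^*,S^*,f^*)$ of the
two-sorted structure $(N,K,S,f)$. Embed $N^*$ in $\C$ over $N$, and embed
$S^*$ in $\C$ over $S$. By elementarity, $f^*$ is an $\e$-isomorphism and
$K^*$ is a Morley sequence in $r$ over $M_0$. By saturation, for each $q$
there is an independent set $B_q\subseteq N^*$ of cardinality $\lambda$ whose
members satisfy $(*_q)$ with $f^*$ and $K^*$ in place of $f$ and $K$.

There are at most $2^{\aleph_0}\leq\lambda$ strong types. Hence some
$K'\subseteq K^*$ of cardinality $\lambda$ has
$B_q\subseteq\acl(M_0\cup K')$ for all $q$. Let $\sigma$ be an automorphism of
$\C$ over $M_0$ with $\sigma(I)=K'$. The restriction of $f^*\circ\sigma$ to
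$\acl(M_0\cup I)$ is an $\e$-map, and its range contains every $f^*(B_q)$.
Extend it to $M$. The range of the extension is a model of cardinality
$\lambda$ in which every strong type has dimension $\lambda$. By Fact
\ref{wm}(3) it is saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $M$ have uncountable cardinality $\lambda$. If $\lambda\leq\kappa$, then
Propositions \ref{full} and \ref{down} give $\rho(M,E_\lambda)\leq2\e$. If
$\lambda>\kappa\geq2^{\aleph_0}$, then Propositions \ref{full} and \ref{up}
put $M$ within $2\e$ of the saturated model of cardinality $\lambda$. In
either case any two models of cardinality $\lambda$ are within $4\e$ of each
other, and $\e$ was arbitrarily small.
\end{proof}

\section{Failure of Transfer Below the Continuum}

We regard $2^\omega$ as a vector space over the field with two elements. Let
$G$ be the subgroup of sequences with finite support. Our language has a unary
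function symbol for each $g\in G$ and unary predicates $P_m$ for $m<\omega$.
The \emph{label} of an element $x$ is the sequence $\ell(x)\in2^\omega$ with
$\ell(x)(m)=1$ exactly when $P_m(x)$ holds. The theory $T$ says that $G$ acts
and that
\[
\ell(gx)=\ell(x)+g\qquad\text{for all }g\in G.
\]
This is a variant of familiar weakly minimal theories, such as the $2$-adic
example in \cite[Section 3]{Go}.

A model of $T$ is a non-empty union of orbits, and $\ell$ maps each orbit
bijectively onto a coset of $G$. Cosets are dense, so in an $\omega$-saturated
model every label occurs in infinitely many orbits. A back-and-forth argument
now shows that $T$ is complete and eliminates quantifiers. It follows that
$\acl(A)=GA$, and that a non-algebraic $1$-type over any set is determined by
a label. Hence $T$ is weakly minimal.

Partition $\omega$ into consecutive intervals $I_1,I_2,\dots$ with
$|I_n|=n^2$. For $C\subseteq2^\omega$ let
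$C\rest I_n:=\{\eta\rest I_n:\eta\in C\}$. Logarithms are to base $2$.

\begin{definition}
Let $\Delta$ be generated by the following formulas:
\begin{enumerate}
\item $y=gx$, for $g\in G$;
\item $\frac1{m+1}P_m(x)$, for $m<\omega$;
\item for $n,k\geq1$ and $s_1,\dots,s_k\in2^{I_n}$,
\[
\theta_{n,\bar s}(x_1,\dots,x_k):=\frac1{n^2}
\log\bigl|\{(\ell(x_j)\rest I_n)+s_j : 1\leq j\leq k\}\bigr|.
\]
\end{enumerate}
\end{definition}

By quantifier elimination, the formulas in (1) and (2) separate types, so
$\Delta$ is a distortion system. By (1), a relation of distortion less than
$1$ is an injective function that respects the action. If its domain is a
model, then its range is a non-empty substructure, and hence a model. So
$\Delta$ is model-preserving.

\begin{lemma}\label{cost}
Let $f:M\to N$ be a $G$-equivariant bijection, and let
$C_f:=\{\ell(x)+\ell(f(x)):x\in M\}$. Then $\dis(f)$ is the larger of
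\[
\sup\Bigl\{\frac1{m+1}:\delta(m)=1\text{ for some }\delta\in C_f\Bigr\}
\quad\text{and}\quad
\sup_{n\geq1}\frac{\log|C_f\rest I_n|}{n^2},
\]
where $\sup\emptyset=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1) we need only look at the generators. Those in (1) are
preserved, and those in (2) contribute the first quantity.

Let $U$ and $V$ be the sets counted by $\theta_{n,\bar s}(\bar x)$ and
$\theta_{n,\bar s}(f(\bar x))$. Then $V\subseteq U+(C_f\rest I_n)$ and
$U\subseteq V+(C_f\rest I_n)$. So $\theta_{n,\bar s}$ changes by at most
$n^{-2}\log|C_f\rest I_n|$.

This bound is attained. Choose $x_1,\dots,x_k$ so that the sequences
$(\ell(x_j)+\ell(f(x_j)))\rest I_n$ list $C_f\rest I_n$, and put
$s_j:=\ell(x_j)\rest I_n$. Then $U=\{0\}$ and $V=C_f\rest I_n$.
\end{proof}

\begin{definition}
A set $A\subseteq2^\omega$ is \emph{thin} if for every $\e>0$ there are sets
$S_n\subseteq2^{I_n}$ with $|S_n|\leq2^{\e n^2}$ such that each $\eta\in A$
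satisfies $\eta\rest I_n\in S_n$ for all but finitely many $n$. Let
$\mathfrak l$ be the least cardinality of a set that is not thin.
\end{definition}

Here $\addN$ denotes the additivity of the Lebesgue null ideal. It is
uncountable, and it equals $2^{\aleph_0}$ under Martin's Axiom \cite{BaJu}.

\begin{fact}[Bartoszy\'nski \cite{Ba}; see {\cite[Section 2.3]{BaJu}}]
\label{slalom}
If $F\subseteq\omega^\omega$ and $|F|<\addN$, then there are sets
$S_n\subseteq\omega$ with $|S_n|\leq2^n$ such that each $h\in F$ satisfies
$h(n)\in S_n$ for all but finitely many $n$.
\end{fact}

\begin{lemma}\label{bounds}
$\addN\leq\mathfrak l\leq2^{\aleph_0}$.
\end{lemma}

\begin{proof}
If $|A|<\addN$, apply Fact \ref{slalom} to the functions
$n\mapsto\eta\rest I_n$ for $\eta\in A$. Given $\e$, replace $S_n$ by
$\emptyset$ for the finitely many $n<1/\e$. This shows that $A$ is thin. The
set $2^\omega$ is not thin: when $\e<1$ every $S_n$ is a proper subset of
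$2^{I_n}$, so some $\eta$ avoids all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\kappa$ be uncountable. Let $E$ be the model with $\kappa$ orbits, each
of which has $G$ as its set of labels.

\underline{Categoricity in $\kappa<\mathfrak l$.} Let $M$ have cardinality
$\kappa$, and choose representatives $x_i$, for $i<\kappa$, of its orbits. The
set $\{\ell(x_i):i<\kappa\}$ is thin. Given $\e>0$, take sets $S_n$ witnessing
this, and fix an integer $n_0\geq1/\e$. Define $\delta_i\in2^\omega$ by
\[
\delta_i\rest I_n:=
\begin{cases}
\ell(x_i)\rest I_n&\text{if }n\geq n_0\text{ and }\ell(x_i)\rest I_n\in S_n,\\
0&\text{otherwise.}
\end{cases}
\]
Then $\ell(x_i)+\delta_i\in G$. Let $f(gx_i)$ be the point of the $i$-th orbit
of $E$ whose label is $\ell(x_i)+\delta_i+g$. This defines an equivariant
bijection $f:M\to E$ with $C_f=\{\delta_i:i<\kappa\}$.

Every $\delta_i$ vanishes below $\min I_{n_0}\geq n_0-1$. So the first
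quantity in Lemma \ref{cost} is at most $1/n_0\leq\e$. For $n<n_0$ we have
$C_f\rest I_n=\{0\}$. For $n\geq n_0$ we have
$C_f\rest I_n\subseteq S_n\cup\{0\}$, so
$\log|C_f\rest I_n|\leq\e n^2+1$. Hence $\dis(f)\leq2\e$. Therefore
$\rho(M,E)=0$ for every $M$ of cardinality $\kappa$.

\underline{Failure of categoricity in $\kappa\geq\mathfrak l$.} Choose $M$ of
cardinality $\kappa$ whose set of labels is not thin. Suppose that
$\rho(M,E)=0$, and let $0<\e<1$. There is an equivariant bijection
$f:M\to E$ with $\dis(f)\leq\e$. By Lemma \ref{cost}, the sets
$S_n:=C_f\rest I_n$ satisfy $|S_n|\leq2^{\e n^2}$. For each $x\in M$ the label
$\ell(f(x))$ has finite support, so $\ell(x)\rest I_n\in S_n$ for all large
$n$. Thus the set of labels of $M$ is thin, a contradiction.

The bounds on $\mathfrak l$ are Lemma \ref{bounds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independent}]
Under $\mathrm{MA}+\neg\mathrm{CH}$ we have
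$\mathfrak l=2^{\aleph_0}>\aleph_1$. So the theory above is
$\Delta$-categorical in $\aleph_1$ and not in $2^{\aleph_0}$. Under
$\mathrm{CH}$ every uncountable cardinal is at least $2^{\aleph_0}$, and
Theorem \ref{transfer} applies.
\end{proof}

\section{Implications and Open Problems}

For each $n\geq1$, the theory $\mathrm{ZFC}+\mathrm{MA}+
2^{\aleph_0}=\aleph_{n+1}$ is consistent relative to ZFC. In it, our example
is $\Delta$-categorical in $\aleph_1,\dots,\aleph_n$ and in no larger
cardinal. So assuming categoricity in several successive cardinals does not
help. In particular, the bound $2^{\aleph_0}$ in Theorem \ref{transfer} cannot
be replaced by any $\aleph_n$.

The same $T$ and $\Delta$ fail to be categorical in $\aleph_1$ under
$\mathrm{CH}$. Thus approximate $\aleph_1$-categoricity is not absolute under
forcing, and it has no absolute characterization of the kind that Baldwin and
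Lachlan \cite{BaLa} gave for ordinary $\aleph_1$-categoricity.

\begin{remark}
In the example, a single type can always be realized at small cost. Let $M$ be
uncountable, let $A\subseteq M$ with $|A|<\|M\|$, and let $\eta$ be a label.
Pick $x$ in an orbit disjoint from $A$. Let $\delta$ agree with $\eta+\ell(x)$
on $\bigcup_{n\geq n_0}I_n$ and vanish elsewhere, and add $\delta$ to every
label in the orbit of $x$. By Lemma \ref{cost} this has distortion at most
$1/n_0$. It fixes $A$, and the new model realizes the non-algebraic type over
$A$ with label $\eta$. So, provably in ZFC, models of cardinality
$2^{\aleph_0}$ can all be approximately saturated in this sense without being
approximately isomorphic.
\end{remark}

Outside first-order logic no set-theoretic hypothesis is needed. The main
theorem of \cite{GrVa} passes from $\lambda$ and $\lambda^+$ to $\lambda^{++}$
in a tame class, and we show that it has no approximate analogue. The pattern
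recalls the example of Hart and Shelah \cite{HaSh}, although our classes are
tame.

Call a subset of $X^k$ a \emph{curve} if, for some $i$, each of its points is
determined by its coordinates other than the $i$-th. Let $\cov(F)$ be the
least number of curves needed to cover $F$.

\begin{fact}[Kuratowski \cite{Ku}, Sierpi\'nski \cite{Si}]\label{curves}
For $k\geq1$, the set $X^k$ is a union of countably many curves if and only if
$|X|\leq\aleph_{k-1}$.
\end{fact}

Let $\K_k$ be the class of structures $(X,B,\pi,L_1,L_2,\dots)$ of the
following form. The set $X$ is infinite, $\pi:B\to X^k$, and the $L_n$ are
disjoint subsets of $B$. Each fiber $\pi^{-1}(s)$ consists of exactly one
point $b_{s,n}$ from each $L_n$, and at most one other point $b_{s,\infty}$.

Ordered by substructure, $\K_k$ is an abstract elementary class with
L\"owenheim--Skolem number $\aleph_0$ and arbitrarily large models. To
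amalgamate or jointly embed two models, amalgamate their sets $X$ and add
every point $b_{s,\infty}$. The same construction shows that Galois types are
quantifier-free types, so $\K_k$ is $\aleph_0$-tame.

In this class, let an \emph{$\e$-isomorphism} be a sort-preserving bijection
which commutes with $\pi$ and changes each of the quantities
\[
2^{-n}L_n(y)\qquad\text{and}\qquad
\theta_n(y_1,\dots,y_r):=\min\bigl\{1,\ n^{-2}\cov\{\pi(y_j):y_j\in L_n\}\bigr\}
\]
by at most $\e$.

\begin{proposition}\label{aec}
The models in $\K_k$ of cardinality $\kappa$ are pairwise $\e$-isomorphic for
every $\e>0$ if and only if $\kappa\leq\aleph_{k-1}$.
\end{proposition}

\begin{proof}
Suppose $\kappa\leq\aleph_{k-1}$. Let $M$ have cardinality $\kappa$, and fix
$n_0\geq1$. By Fact \ref{curves}, $X^k$ is covered by curves $A_n$, for
$n\geq n_0$. We map $M$ onto the model with the same $X$ and no points
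$b_{s,\infty}$. Whenever $b_{s,\infty}\in M$, take the least $n$ with
$s\in A_n$. Send $b_{s,\infty}$ to $b_{s,n}$, and send $b_{s,m}$ to
$b_{s,m+1}$ for $m\geq n$. Fix everything else.

Membership in $L_m$ does not change for $m<n_0$. For $m\geq n_0$ it changes
only in the fibers over $A_{n_0}\cup\dots\cup A_m$, so $\theta_m$ changes by
at most $m/m^2$. Thus our map is a $(1/n_0)$-isomorphism. Composing two such
maps compares any two models of cardinality $\kappa$.

Conversely, let $\e<1$, and let $f$ be an $\e$-isomorphism from a model having
every $b_{s,\infty}$ onto a model having none. The sets
$G_n:=\{s:f(b_{s,\infty})\in L_n\}$ cover $X^k$. If $F\subseteq G_n$ is
finite, then evaluating $\theta_n$ at $\langle b_{s,\infty}\mid s\in F\rangle$
and at its image gives $\cov(F)<n^2$. By compactness, $G_n$ is a union of
finitely many curves. So $\kappa\leq\aleph_{k-1}$ by Fact \ref{curves}.
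\end{proof}

We end with the questions that our methods leave open.

\begin{question}
Let $T$ be any countable continuous theory and $\Delta$ any distortion system.
Does $\Delta$-categoricity in some $\kappa\geq2^{\aleph_0}$ imply
$\Delta$-categoricity in every uncountable cardinal?
\end{question}

\begin{question}
Is the approximate Morley theorem provable in ZFC for Banach spaces with the
Banach--Mazur distance, or for metric spaces with the Gromov--Hausdorff
distance?
\end{question}

\end{document}
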